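\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\title{A Balancing Proof of the Foliation Criterion for\\ CMC and Willmore Type Half-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small CMC and Willmore type half-spheres concentrate at every nondegenerate critical point $p$ of the mean curvature of a domain's boundary. Metsch found a curvature criterion for these surfaces to foliate a deleted neighborhood of $p$. His proof rests on second order energy expansions obtained by computer algebra. We give a short proof that can be checked by hand. We test the Euler--Lagrange equation with Killing fields whose normal component along the boundary vanishes quadratically at the center of the half-sphere. This reduces the criterion, in both cases, to the integral of a product of two quadratic forms over the unit circle. The existence and uniqueness of the half-spheres are proved along the way.
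\end{abstract}

\section{Introduction}
A compact surface $\Sigma\subset\R^3$ with mean curvature $H$ has \emph{area} and \emph{Willmore energy}
$$A[\Sigma]=\int_\Sigma d\mu\qquad\text{and}\qquad \mathcal W[\Sigma]=\frac14\int_\Sigma H^2\,d\mu .$$
Fix a smooth bounded domain $\Omega\subset\R^3$. Its boundary $S$ has inner unit normal $N^S$, second fundamental form $h^S$, mean curvature $H^S$ and Gau\ss{} curvature $K^S$. We are interested in discs $\Sigma\subset\bar\Omega$ that meet $S$ at a right angle, meaning that $\partial\Sigma\subset S$ and that the inner conormal $\eta$ of $\Sigma$ equals $N^S$. Such a disc is of \emph{Willmore type} if it is critical for $\mathcal W$ with the area fixed at $2\pi\lambda^2$. With $\nu$ its normal and $h^\circ$ its trace-free second fundamental form, this says that for some $\alpha\in\R$
\begin{equation}\label{eq:Willmore}
W:=\Delta_\Sigma H+|h^\circ|^2H=\alpha H\ \text{ in }\Sigma,\qquad \partial_\eta H+h^S(\nu,\nu)H=0\ \text{ on }\partial\Sigma .
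\end{equation}
The disc is \emph{CMC} if it is critical for $A$ with the enclosed volume $V$ fixed at $\frac23\pi\lambda^3$, that is, if
\begin{equation}\label{eq:CMC}
H=\alpha\ \text{ in }\Sigma .
\end{equation}

Let $p$ be a nondegenerate critical point of $H^S$. For small $\lambda$, each problem has a unique solution $\phi_\lambda$ near $p$ that is close to a round half-sphere of radius $\lambda$. These families go back to Alessandroni and Kuwert \cite{AK} for \eqref{eq:Willmore} and to Bellettini and Fusco \cite{BF} for \eqref{eq:CMC}; see also Fall \cite{Fall}.

In a Riemannian manifold, the corresponding small spheres at a nondegenerate critical point of the scalar curvature always form a foliation. This is due to Ye \cite{Ye} for CMC spheres, and to Ikoma, Malchiodi and Mondino \cite{IMM} and Lamm, Metzger and Schulze \cite{LMS} for spheres of Willmore type. Metsch \cite{Metsch} discovered that half-spheres behave differently. The purpose of this article is to give a simpler proof of his two theorems.

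\begin{theorem}[Willmore Case]\label{thm:W}
Let $p$ be a nondegenerate critical point of $H^S$ and let $v_0:=\frac12\left|(\nabla^2H^S(p))^{-1}\nabla K^S(p)\right|$.
\begin{enumerate}
\item If $v_0<1$, then for some $\lambda_0>0$ the Willmore type half-spheres $\phi_\lambda$, $0<\lambda<\lambda_0$, are the leaves of a smooth foliation of a deleted neighborhood of $p$ in $\bar\Omega$.
\item If $v_0>1$, then no deleted neighborhood of $p$ in $\bar\Omega$ is foliated by Willmore type half-spheres.
\end{enumerate}
\end{theorem}

\begin{theorem}[CMC Case]\label{thm:C}
Both statements of Theorem \ref{thm:W} hold for CMC half-spheres with $v_0:=\frac13\left|(\nabla^2H^S(p))^{-1}\nabla K^S(p)\right|$.
\end{theorem}

In the second statement, the admissible leaves are all solutions that are \emph{almost half-spheres} in the sense of Subsection \ref{sec:almost}. This is also the class in which the theorems are proved in \cite{Metsch}; see Subsection 2.3 and Theorems 3.3, 3.6, 4.5 and 4.6 there. The preprint \cite{Montenegro} asserts a CMC foliation without any condition on $v_0$. Our computation confirms the criterion of \cite{Metsch}.

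We keep Metsch's geometric explanation of the criterion: the radius of $\phi_\lambda$ grows with speed $1$, while its center moves with speed $v_0$. The work lies in finding the second speed. In \cite{Metsch} it is read off from a second order expansion of the reduced energy. That expansion uses the complete solution of the linearized problem and the second variations with respect to the surface and the background metric, and it is evaluated by machine.

We do not expand the energy. Instead we locate the center with a balancing formula, which involves only integrals over $\partial\Sigma$ and over the disc that $\partial\Sigma$ bounds in $S$. We insert a Killing field whose normal component along $S$ vanishes quadratically at the center. The formula then carries a factor $\lambda^2$ from the start, so every geometric quantity is needed to first order only. Moreover, at $p$ the leading term of this normal component is a harmonic quadratic polynomial, so a single Fourier mode of the surface contributes. Finally, we obtain the foliation by writing the surfaces as radial graphs about $p$.

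The balancing formula for CMC surfaces is due to Kusner; see \cite{KKS}. Laurain \cite{Laurain} used it to show that small free boundary CMC discs concentrate at critical points of $H^S$, and our argument carries this idea one order further. For Willmore surfaces, conservation laws and flux formulas can be found in \cite{Bernard} and \cite{GTT}, and Lamm and Metzger \cite{LM} locate small spheres by testing the equation with approximate translations. The Lyapunov--Schmidt reduction and the charts below follow \cite{Ye} and \cite{AK}. The two explicit functions in the proof of Lemma \ref{lem:mode} occur as parts of the linearized solutions in \cite[Appendix B]{Metsch}. No result of \cite{Metsch} is assumed.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:construction} reduces both problems to an equation for the center. Section \ref{sec:main} deduces the theorems from a first order expansion of this equation, and Section \ref{sec:expansion} proves that expansion.

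\section{Preliminaries}\label{sec:prelim}
\subsection{Terminology}
We write $x=(x',x_3)\in\R^2\times\R$, identify $\R^2$ with $\R^2\times\{0\}$, and put $\R^3_+:=\{x_3\geq0\}$ and $\Sp^2_+:=\Sp^2\cap\R^3_+$. A point $\omega\in\Sp^2_+$ has height $t:=\omega_3$ and longitude $\theta$. On the equator $\Sp^1$, the inner conormal derivative is $\partial_t$. The Laplacians of $\Sp^2$ and $\R^2$ are $\Delta$ and $\Delta_0$. We put
$$Y:=\operatorname{span}\{1,\omega_1,\omega_2\}.$$
By even reflection, the Neumann kernel of $\Delta$ on $\Sp^2_+$ is spanned by $1$, and that of $\Delta+2$ is spanned by $\omega_1$ and $\omega_2$.

The normal $\nu$ points into the enclosed region. Our sign conventions are $h=-\langle D\nu,\cdot\rangle$ and $h^S=-\langle DN^S,\cdot\rangle$, and mean curvatures are traces. Thus $\Sp^2_+$ has $\nu=-\omega$ and $H=2$. We treat the two cases together, with
\begin{align*}
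(n,\alpha_0,c)&:=(4,0,\tfrac12)\quad\text{in the Willmore case},\\
(n,\alpha_0,c)&:=(2,2,\tfrac13)\quad\text{in the CMC case}.
\end{align*}
A H\"older exponent $\sigma\in(0,1)$ is fixed throughout.

\subsection{Blow Up at the Boundary}
For $a\in S$ choose an orthonormal basis $b_1,b_2$ of $T_aS$ and use it to identify $T_aS$ with $\R^2$. We take this basis to depend smoothly on $a$ near $p$ and to consist of principal directions at $p$. In the Euclidean coordinates $R^a(x):=a+x_1b_1+x_2b_2+x_3N^S(a)$, the domain is locally $\{x_3>\varphi^a(x')\}$, where $\varphi^a(0)=0$ and $D\varphi^a(0)=0$. The chart
$$F^a(x):=R^a\big(x+\varphi^a(x')e_3\big)$$
locally maps $\R^3_+$ onto $\bar\Omega$ and $\R^2$ onto $S$. Magnifying the coordinates $R^a$ by $1/\lambda$ turns $S$ into the graph $S^{a,\lambda}$ of
$$\varphi^{a,\lambda}(x'):=\lambda^{-1}\varphi^a(\lambda x')=\lambda Q(x')+\cO(\lambda^2),\qquad Q(x'):=\tfrac12D^2\varphi^a(0)(x',x').$$
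This function extends smoothly across $\lambda=0$. When we work in the blow up, $N^S$, $h^S$ and $\Delta_S$ refer to $S^{a,\lambda}$.

\subsection{Almost Half-Spheres}\label{sec:almost}
An \emph{almost half-sphere} of radius $\lambda$ is the image of a map
\begin{equation}\label{eq:almost}
\Sp^2_+\ni\omega\mapsto F^a\big(\lambda(1+u(\omega))\omega\big),\qquad a\in S,\quad 0<\lambda<\varepsilon,\quad \|u\|_{C^{n,\sigma}}<\varepsilon,
\end{equation}
where $\varepsilon>0$ is a sufficiently small constant. We call it \emph{critical} if it meets $S$ at a right angle and solves \eqref{eq:Willmore} with area $2\pi\lambda^2$, respectively \eqref{eq:CMC} with volume $\frac23\pi\lambda^3$. Its blow up is the surface
$$\Sigma[a,\lambda,u]:\quad\omega\mapsto(1+u)\omega+\varphi^{a,\lambda}\big((1+u)\omega'\big)e_3,$$
which is defined for all $\lambda$ near $0$ and has its boundary on $S^{a,\lambda}$. The boundary conditions are expressed by
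$$B_1:=\langle\nu,N^S\rangle\qquad\text{and}\qquad B_2:=\partial_\eta H+h^S(\nu,\nu)H,$$
where $h^S$ is applied to the part of $\nu$ tangent to $S^{a,\lambda}$.

\begin{lemma}\label{lem:lin}
Fix $a$ and let $(\lambda,u)$ move along a smooth curve through $(0,0)$. Denote derivatives at that point by a dot and put $v:=\dot u+\dot\lambda\,t\,Q(\omega')$. Then
$$\dot H=-(\Delta+2)v,\qquad \dot W=\Delta\dot H,\qquad \dot B_1=\partial_tv+\dot\lambda Q,\qquad \dot B_2=\partial_t\dot H+4\dot\lambda Q .$$
\end{lemma}
\begin{proof}
The surface starts at $\Sp^2_+$ with velocity $\dot u\,\omega+\dot\lambda Qe_3$, whose outward normal component is $v$. Since $H\equiv2$ and $h^\circ\equiv0$ on $\Sp^2_+$, the first two formulas follow from the usual variation of $H$. On the equator the tangential velocity is $\dot\lambda Qe_3$, so there $\dot\nu=\nabla v-\dot\lambda Qe_3$. Also $\dot N^S=-\dot\lambda DQ$ and $\dot h^S=\dot\lambda D^2Q$. The last two formulas follow, because $\nu=-\omega$, $N^S=e_3$ and $\langle DQ,\omega\rangle=D^2Q(\omega,\omega)=2Q$ on $\Sp^1$.
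\end{proof}

\begin{lemma}\label{lem:radial}
Let $\xi\in\R^2$ with $|\xi|<1$. Suppose that $g:\Sp^2_+\to\R^3_+$ maps $\Sp^1$ into $\R^2$ and is sufficiently $C^1$-close to $\omega\mapsto\xi+\omega$. Then $g/|g|$ is a diffeomorphism of $\Sp^2_+$. In particular, the image of $g$ is the radial graph of $|g|\circ(g/|g|)^{-1}$.
\end{lemma}
\begin{proof}
This is true for $g=\xi+\omega$, since the origin lies inside the unit sphere about $\xi$. Among the self-maps of a compact manifold that send the boundary to the boundary, the diffeomorphisms form a $C^1$-open set \cite[Chapter 2, \S1]{Hirsch}.
\end{proof}

\section{The Construction of Critical Surfaces}\label{sec:construction}
\subsection{Surfaces with Prescribed Center}
We first solve the equations up to an error $\langle\beta,\omega\rangle$ with $\beta\in\R^2$. That is, we ask that $\int_{\Sp^2_+}u\,\omega'=0$ and that $\Sigma[a,\lambda,u]$ satisfy
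\begin{equation}\label{eq:aux}
\begin{aligned}
W-\alpha H&=\langle\beta,\omega\rangle,&\quad B_1=B_2&=0,&\quad A&=2\pi&&\quad\text{(Willmore case)},\\
H-\alpha&=\langle\beta,\omega\rangle,& B_1&=0,& V&=\tfrac{2\pi}3&&\quad\text{(CMC case)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:IFT}
For $(a,\lambda)$ near $(p,0)$, this problem has a unique solution $(u^{a,\lambda},\alpha^{a,\lambda},\beta^{a,\lambda})$ in a fixed neighborhood of $(0,\alpha_0,0)$ in $C^{n,\sigma}(\Sp^2_+)\times\R\times\R^2$. The solution is smooth in $(a,\lambda,\omega)$ and equals $(0,\alpha_0,0)$ for $\lambda=0$.
\end{lemma}
\begin{proof}
For $\lambda=0$ the triple $(0,\alpha_0,0)$ is a solution. We linearize there in $(u,\alpha,\beta)$, using Lemma \ref{lem:lin} with $\dot\lambda=0$. The result is the Neumann problem for $\Delta+2$, composed in the Willmore case with the Neumann problem for $\Delta$, and enlarged by three scalar unknowns and three scalar equations. By Schauder theory it is Fredholm of index zero between the natural H\"older spaces.

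Let $(v,\dot\alpha,\dot\beta)$ be in the kernel. The scalar equations say that $v\perp Y$ in $L^2$. By Green's formula and the boundary conditions, $\dot H=-(\Delta+2)v\perp Y$, and in the Willmore case also $\Delta\dot H\perp Y$. But the differential equation reads $\Delta\dot H=2\dot\alpha+\langle\dot\beta,\omega\rangle$, respectively $\dot H=\dot\alpha+\langle\dot\beta,\omega\rangle$, with right hand side in $Y$. So both sides vanish, and $\dot\alpha=0$, $\dot\beta=0$. As $Y$ contains both Neumann kernels, we get $\dot H=0$ and then $v=0$. The implicit function theorem and elliptic regularity give the claim.
\end{proof}

\subsection{The Balancing Formula}
Let $\Sigma=\Sigma[a,\lambda,u^{a,\lambda}]$ and let $\cD\subset S^{a,\lambda}$ be the disc bounded by $\partial\Sigma$. As the two surfaces meet at a right angle, $\nu$ is the inner conormal of $\cD$. Hence, if $\tau$ is the unit tangent of $\partial\cD$, the geodesic curvature of $\partial\cD$ in $S^{a,\lambda}$ is $k=h(\tau,\tau)$.

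\begin{lemma}\label{lem:balance}
Let $X$ be a Killing field of $\R^3$. Put $f:=\langle X,\nu\rangle$ on $\Sigma$ and $\psi:=\langle X,N^S\rangle$ on $S^{a,\lambda}$. Then $\int_\Sigma\langle\beta,\omega\rangle f=\mathcal B[\psi]$, where
\begin{equation}\label{eq:B}
\mathcal B[\psi]:=\left\{\begin{aligned}
&-\int_{\partial\cD}\Big(H\,\partial_\nu\psi+\big(\tfrac12H^2-Hk-\alpha\big)\psi\Big)&&\quad\text{(Willmore case)},\\
&\ \alpha\int_{\cD}\psi-\int_{\partial\cD}\psi&&\quad\text{(CMC case)}.
\end{aligned}\right.
\end{equation}
\end{lemma}
\begin{proof}
The divergence theorem for $X$, on $\Sigma$ and on the enclosed region, gives
\begin{equation}\label{eq:div}
\int_\Sigma Hf=-\int_{\partial\cD}\psi\qquad\text{and}\qquad\int_\Sigma f=-\int_{\cD}\psi .
\end{equation}
This settles the CMC case.

The first variation of $\mathcal W$ along any vector field $X$ is (see e.g.\ \cite[Theorem 1]{AK})
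$$\frac12\int_\Sigma Wf+\frac12\int_{\partial\Sigma}\Big(f\,\partial_\eta H-H\,\partial_\eta f-\tfrac12H^2\langle X,\eta\rangle\Big).$$
It vanishes for a Killing field. Using $B_2=0$ and $\eta=N^S$, we obtain
\begin{equation}\label{eq:Wf}
\int_\Sigma Wf=\int_{\partial\cD}\Big(H\big(\partial_\eta f+h^S(\nu,\nu)f\big)+\tfrac12H^2\psi\Big).
\end{equation}
In the orthonormal frame $\tau,\nu,\eta$ along $\partial\cD$, the product rule gives
\begin{align*}
\partial_\eta f&=\langle D_\eta X,\nu\rangle-h(\eta,\eta)\psi-h(\eta,\tau)\langle X,\tau\rangle,\\
\partial_\nu\psi&=\langle D_\nu X,\eta\rangle-h^S(\nu,\nu)f-h^S(\nu,\tau)\langle X,\tau\rangle .
\end{align*}
Add these lines. The first terms cancel because $DX$ is skew. The last terms cancel because $h(\eta,\tau)+h^S(\nu,\tau)=-\partial_\tau B_1=0$. Since $h(\eta,\eta)=H-k$, we are left with
$$\partial_\eta f+h^S(\nu,\nu)f=-\partial_\nu\psi-(H-k)\psi .$$
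Insert this into \eqref{eq:Wf} and subtract $\alpha$ times the first identity in \eqref{eq:div}.
\end{proof}

\subsection{The Equation for the Center}
Given $a$ and $e\in\R^2$, write $\varphi=\varphi^a$ and $m:=D^2\varphi(0)e\in\R^2$. We use the Killing field
$$X(x):=-e-\langle m,x\rangle e_3+x_3m .$$
It is a translation, corrected by the rotation that follows the turning of the tangent plane of $S$. Its normal component along the graph of $\varphi$ is
$$\psi(x')=\frac{\partial_e\varphi-\langle m,x'\rangle-\varphi\,\langle m,D\varphi\rangle}{\sqrt{1+|D\varphi|^2}}=P(x')+P_3(x')+\cO(|x'|^4).$$
Here $P(x'):=\frac12D^2(\partial_e\varphi)(0)(x',x')$, and $P_3$ is a homogeneous cubic polynomial whose form will not matter. The field $x\mapsto X(\lambda x)$ is again Killing, and its normal component along $S^{a,\lambda}$ is $\lambda^2\psi_\lambda$, where
\begin{equation}\label{eq:psi}
\psi_\lambda(x'):=\lambda^{-2}\psi(\lambda x')=P(x')+\lambda P_3(x')+\cO(\lambda^2).
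\end{equation}
The function $\psi_\lambda$ is linear in $e$ and extends smoothly across $\lambda=0$. So the formula
$$\langle G(a,\lambda),e\rangle:=\mathcal B[\psi_\lambda]$$
defines a smooth $\R^2$-valued map $G$ near $(p,0)$.

\begin{lemma}\label{lem:reduction}
For $(a,\lambda)$ near $(p,0)$ with $\lambda>0$, we have $\beta^{a,\lambda}=0$ if and only if $G(a,\lambda)=0$.
\end{lemma}
\begin{proof}
For the field $X(\lambda\,\cdot)$ we have $f=\langle e,\omega\rangle+\cO(\lambda|e|)$. Also $\int_{\Sp^2_+}\omega_i\omega_j=\frac{2\pi}3\delta_{ij}$. So Lemma \ref{lem:balance} gives $\lambda^2G(a,\lambda)=\big(\frac{2\pi}3\operatorname{Id}+\cO(\lambda)\big)\beta^{a,\lambda}$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}
All that we need to know about $G$ is contained in the next lemma, which is proved in Section~\ref{sec:expansion}.

\begin{lemma}[Expansion of $G$]\label{lem:G}
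Let $C:=2\pi$ in the Willmore case and $C:=-\frac\pi4$ in the CMC case. Then
$$G(a,0)=C\,\nabla H^S(a)\qquad\text{and}\qquad\partial_\lambda G(p,0)=-c\,C\,\nabla K^S(p).$$
\end{lemma}

Since $p$ is a nondegenerate critical point of $H^S$, the implicit function theorem shows that the zeros of $G$ near $(p,0)$ form a smooth curve $a=\gamma(\lambda)$, $|\lambda|\leq\lambda_0$, with $\gamma(0)=p$. Differentiating $G(\gamma(\lambda),\lambda)=0$ gives
\begin{equation}\label{eq:velocity}
\xi:=\gamma'(0)=c\,\big(\nabla^2H^S(p)\big)^{-1}\nabla K^S(p),\qquad\text{so that}\qquad|\xi|=v_0 .
\end{equation}
By Lemma \ref{lem:reduction}, the surfaces
$$\phi_\lambda(\omega):=F^{\gamma(\lambda)}\big(\lambda(1+u^{\gamma(\lambda),\lambda}(\omega))\omega\big),\qquad0<\lambda<\lambda_0,$$
are critical. We check that there are no others near $p$. In particular, for small $\lambda$ they agree with the surfaces of \cite{AK} and \cite{Metsch}, where the center is normalized differently.

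\begin{lemma}\label{lem:unique}
If $\varepsilon\in(0,\lambda_0)$ is small enough, then every critical almost half-sphere of radius $\lambda$ that meets the ball $B_\varepsilon(p)$ is the image of $\phi_\lambda$.
\end{lemma}
\begin{proof}
Write the surface as in \eqref{eq:almost}, so that $|a-p|=\cO(\varepsilon)$. We move the center to $\tilde a:=F^a(\lambda y)$, where $y\in\R^2$ and $|y|\leq\sqrt\varepsilon$. The change of charts $x\mapsto\lambda^{-1}(F^{\tilde a})^{-1}(F^a(\lambda x))$ preserves $\R^3_+$ and $\R^2$. By Taylor's formula it equals $x-y+\cO(\lambda)$ on $\{|x|\leq2\}$, with all derivatives. So in the new chart the surface is parameterized by $\omega-y+\cO(\varepsilon)$, with the error measured in $C^{n,\sigma}$. By Lemma \ref{lem:radial} it is the radial graph of a function $1+u_y$, and
$$\|u_y\|_{C^{n,\sigma}}=\cO(\sqrt\varepsilon),\qquad \|u_y+\langle y,\omega\rangle\|_{C^0}=\cO(\varepsilon).$$
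The continuous map $y\mapsto y+\frac3{2\pi}\int_{\Sp^2_+}u_y\,\omega'$ is therefore $\cO(\varepsilon)$, and it sends the disc $\{|y|\leq\sqrt\varepsilon\}$ into itself. By Brouwer's theorem it has a fixed point, at which $\int_{\Sp^2_+}u_y\,\omega'=0$. This $u_y$ solves \eqref{eq:aux} with $\beta=0$, and the equation shows that $\alpha$ is close to $\alpha_0$. Lemmas \ref{lem:IFT} and \ref{lem:reduction} give $u_y=u^{\tilde a,\lambda}$ and $G(\tilde a,\lambda)=0$. Hence $\tilde a=\gamma(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:W} and \ref{thm:C}]
We work in the chart $F^p$ and decrease $\lambda_0$, and with it $\varepsilon$, as needed. The map $(\lambda,\omega)\mapsto(F^p)^{-1}(\phi_\lambda(\omega))$ is smooth up to $\lambda=0$. There it vanishes and has $\lambda$-derivative $\xi+\omega$. Hence
$$(F^p)^{-1}\circ\phi_\lambda=\lambda\,g_\lambda,\qquad g_0(\omega)=\xi+\omega,$$
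where $g_\lambda:\Sp^2_+\to\R^3_+$ is smooth in $(\lambda,\omega)$ and maps $\Sp^1$ into $\R^2$. Recall from \eqref{eq:velocity} that $|\xi|=v_0$.

\emph{Suppose that $v_0<1$.} By Lemma \ref{lem:radial}, the image of $g_\lambda$ is the radial graph of a positive function $\rho(\lambda,\cdot)$, and $\rho$ is smooth on $[0,\lambda_0]\times\Sp^2_+$. For small $\lambda_0$ we have $\partial_\lambda(\lambda\rho)=\rho+\lambda\,\partial_\lambda\rho>0$. So $(\lambda,\omega)\mapsto\lambda\rho(\lambda,\omega)\omega$ is a diffeomorphism from $(0,\lambda_0)\times\Sp^2_+$ onto
$$\{r\omega\mid\omega\in\Sp^2_+,\ 0<r<\lambda_0\,\rho(\lambda_0,\omega)\}.$$
This set is a deleted neighborhood of $0$ in $\R^3_+$, and $\{\lambda\}\times\Sp^2_+$ is mapped onto the image of $\lambda g_\lambda$. We have found the foliation.

\emph{Suppose that $v_0>1$.} Then the image of $g_0$ has distance $v_0-1>0$ from the $x_3$-axis. For small $\lambda_0$, all the surfaces $\lambda g_\lambda$ therefore miss this axis. By Lemma \ref{lem:unique}, no critical almost half-sphere contains a point $p+rN^S(p)$ with $0<r<\varepsilon$. So these surfaces do not even cover a deleted neighborhood of $p$.

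Nor does it help to continue the family $\phi_\lambda$ to larger $\lambda$, because its members intersect. Indeed, put $s:=1+1/v_0\in(1,2)$. The circles $g_0(\Sp^1)$ and $s\,g_0(\Sp^1)$ in $\R^2$ have radii $1$ and $s$, and their centers have distance $1$. So they cross transversally. The crossing persists for $g_\lambda(\Sp^1)$ and $s\,g_{s\lambda}(\Sp^1)$, and thus $\phi_\lambda$ meets $\phi_{s\lambda}$ for all small $\lambda$.
\end{proof}

\subsection{Both Cases Occur}
Let $s\in\R$ and let $S$ coincide near $p=0$ with the graph of the harmonic function
$$\varphi(x')=\tfrac12(x_1^2-x_2^2)+\tfrac s6(x_1^3-3x_1x_2^2).$$
Then
$$H^S=-\frac{D^2\varphi(D\varphi,D\varphi)}{(1+|D\varphi|^2)^{3/2}}=x_2^2-x_1^2+\cO(|x'|^3)\qquad\text{and}\qquad K^S=-1-2sx_1+\cO(|x'|^2).$$
So $p$ is a nondegenerate critical point of $H^S$, and $v_0=c|s|$ takes every value in $[0,\infty)$.

\section{Proof of the Expansion in Lemma \ref{lem:G}}\label{sec:expansion}
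\subsection{The Leading Term}
In the graph coordinates at $a$ we have $H^S=\Delta_0\varphi^a+\cO(|x'|^2)$ and $K^S=\det D^2\varphi^a+\cO(|x'|^2)$. The first identity gives
$$\Delta_0P=\partial_eH^S(a),\qquad\text{and hence}\qquad\int_{\Sp^1}P=\frac\pi2\,\partial_eH^S(a).$$
For $\lambda=0$, the set $\cD$ is the unit disc, and $H=2$, $k=1$, $\alpha=\alpha_0$ and $\psi_\lambda=P$. By homogeneity, $\partial_\nu P=-2P$ on $\Sp^1$ and $\int_\cD P=\frac14\int_{\Sp^1}P$. So \eqref{eq:B} equals $4\int_{\Sp^1}P$ in the Willmore case and $-\frac12\int_{\Sp^1}P$ in the CMC case. This proves the first formula of Lemma \ref{lem:G}.

\subsection{The Second Fourier Mode}
From now on $a=p$, a dot denotes $\partial_\lambda$ at $\lambda=0$, and $v=\dot u+tQ$ is as in Lemma \ref{lem:lin}. If $\kappa_1,\kappa_2$ are the principal curvatures at $p$, then $Q=\frac12(\kappa_1x_1^2+\kappa_2x_2^2)$. The trace-free part of $Q$ is
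$$q:=\tfrac14(\kappa_1-\kappa_2)(x_1^2-x_2^2).$$
Since $\nabla H^S(p)=0$, the polynomial $P$ is harmonic. So, writing $P_{ij}:=\partial_i\partial_jP$, we have $P=\frac12(P_{11}\cos2\theta+P_{12}\sin2\theta)$ on $\Sp^1$. Moreover $\partial_eK^S(p)=\kappa_2P_{11}+\kappa_1P_{22}=-(\kappa_1-\kappa_2)P_{11}$. Therefore
\begin{equation}\label{eq:qP}
\int_{\Sp^1}qP=\frac\pi8(\kappa_1-\kappa_2)P_{11}=-\frac\pi8\,\partial_eK^S(p).
\end{equation}

\begin{lemma}\label{lem:mode}
In the Willmore case, $\int_{\Sp^1}vP=\int_{\Sp^1}qP$ and $\int_{\Sp^1}\dot HP=2\int_{\Sp^1}qP$. In the CMC case, $\int_{\Sp^1}vP=\frac23\int_{\Sp^1}qP$.
\end{lemma}
\begin{proof}
Only the component $v_2$ of $v$ with frequency $2$ in $\theta$ contributes to these integrals. The projection onto this frequency commutes with $\Delta$ and $\partial_t$, annihilates $Y$, and sends $Q$ to $q$. Differentiating \eqref{eq:aux} with the help of Lemma \ref{lem:lin} and projecting, we find
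\begin{align*}
\Delta(\Delta+2)v_2&=0,&\partial_tv_2|_{\Sp^1}&=-q,\qquad\partial_t(\Delta+2)v_2|_{\Sp^1}=4q&&\text{(Willmore case)},\\
(\Delta+2)v_2&=0,&\partial_tv_2|_{\Sp^1}&=-q&&\text{(CMC case)}.
\end{align*}
Each problem has at most one solution of frequency $2$, because the Neumann kernels of $\Delta$ and $\Delta+2$ lie in $Y$. To find it, compose $q$ with the stereographic projection:
$$w(\omega):=q\Big(\frac{\omega'}{1+t}\Big)=\frac{1-t}{1+t}\,q(\cos\theta,\sin\theta).$$
By conformal invariance $\Delta w=0$. Also $\Delta t=-2t$ and $\langle\nabla t,\nabla w\rangle=(1-t^2)\partial_tw=-2w$. Hence
$$(\Delta+2)w=2w\qquad\text{and}\qquad(\Delta+2)(tw)=-4w,$$
while on the equator $w=q$, $\partial_tw=-2q$ and $\partial_t(tw)=q$. So in the Willmore case $v_2=(1+t)w$, and the corresponding component of $\dot H$ is $-(\Delta+2)v_2=2w$. In the CMC case $v_2=\frac13(2+t)w$. Now put $t=0$.
\end{proof}

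\subsection{The First Order Term}
In the coordinates $x'$, the metric of $S^{p,\lambda}$ is $\delta+D\varphi^{p,\lambda}\otimes D\varphi^{p,\lambda}=\delta+\cO(\lambda^2)$, with all derivatives. To first order we may therefore treat $\cD$ as a plane domain. In polar coordinates its boundary is the curve $r=1+\lambda v(\theta)+\cO(\lambda^2)$, since $v=\dot u$ on the equator. Along this curve we have, up to errors $\cO(\lambda^2)$,
\begin{equation}\label{eq:curve}
ds=(1+\lambda v)\,d\theta,\qquad k=1-\lambda(\partial_\theta^2v+v),\qquad\psi_\lambda=P+\lambda(2vP+P_3).
\end{equation}
Here the right hand sides are evaluated on $\Sp^1$, and the last formula comes from \eqref{eq:psi}. The polynomials $P_3$ and $\Delta_0P_3$ are odd and $P$ has frequency $2$. So all three have integral zero over $\Sp^1$ and over the unit disc.

\paragraph{Willmore Case.}
By the divergence theorem on $\cD$,
$$\mathcal B[\psi_\lambda]=2\int_\cD\Delta_S\psi_\lambda-\int_{\partial\cD}\Big((H-2)\,\partial_\nu\psi_\lambda+\big(\tfrac12H^2-Hk-\alpha\big)\psi_\lambda\Big).$$
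The first integral is $\cO(\lambda^2)$, because $\Delta_S\psi_\lambda=\lambda\Delta_0P_3+\cO(\lambda^2)$. In the second, both coefficients vanish at $\lambda=0$, and their derivatives are $\dot H$ and $\dot H-2\dot k-\dot\alpha$. Since $\partial_\theta^2P=-4P$, Equation \eqref{eq:curve} gives $\int_{\Sp^1}\dot kP=3\int_{\Sp^1}vP$. Using $\partial_\nu P=-2P$, Lemma \ref{lem:mode} and \eqref{eq:qP}, we conclude that
$$\langle\partial_\lambda G(p,0),e\rangle=\int_{\Sp^1}(\dot H+2\dot k+\dot\alpha)P=\int_{\Sp^1}(\dot H+6v)P=8\int_{\Sp^1}qP=-\pi\,\partial_eK^S(p).$$

\paragraph{CMC Case.}
By \eqref{eq:psi} and \eqref{eq:curve},
$$\int_\cD\psi_\lambda=\lambda\int_{\Sp^1}vP+\cO(\lambda^2)\qquad\text{and}\qquad\int_{\partial\cD}\psi_\lambda=3\lambda\int_{\Sp^1}vP+\cO(\lambda^2).$$
Since $\alpha=2+\cO(\lambda)$, Lemma \ref{lem:mode} and \eqref{eq:qP} give
$$\langle\partial_\lambda G(p,0),e\rangle=-\int_{\Sp^1}vP=-\frac23\int_{\Sp^1}qP=\frac\pi{12}\,\partial_eK^S(p).$$

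In both cases the result is $-c\,C\,\partial_eK^S(p)$. This completes the proof of Lemma \ref{lem:G}.\qed

\begin{thebibliography}{99}
\bibitem{AK} R.~Alessandroni and E.~Kuwert, \emph{Local solutions to a free boundary problem for the Willmore functional}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1408.6670.

\bibitem{BF} G.~Bellettini and G.~Fusco, \emph{Some aspects of the dynamic of $V=H-\bar H$}, J. Differential Equations 157 (1999), 206--246.

\bibitem{Bernard} Y.~Bernard, \emph{Noether's theorem and the Willmore functional}, Adv. Calc. Var. 9 (2016); arXiv:1409.6894.

\bibitem{Fall} M.~M.~Fall, \emph{Embedded disc-type surfaces with large constant mean curvature and free boundaries}, Commun. Contemp. Math. 14 (2012).

\bibitem{GTT} A.~Gruber, M.~Toda and H.~Tran, \emph{Stationary surfaces with boundaries}, arXiv:1912.07103.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

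\bibitem{IMM} N.~Ikoma, A.~Malchiodi and A.~Mondino, \emph{Foliation by area-constrained Willmore spheres near a nondegenerate critical point of the scalar curvature}, Int. Math. Res. Not. IMRN (2020).

\bibitem{KKS} N.~Korevaar, R.~Kusner and B.~Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. 30 (1989), 465--503.

\bibitem{LM} T.~Lamm and J.~Metzger, \emph{Small surfaces of Willmore type in Riemannian manifolds}, Int. Math. Res. Not. IMRN (2010), 3786--3813.

\bibitem{LMS} T.~Lamm, J.~Metzger and F.~Schulze, \emph{Local foliation of manifolds by surfaces of Willmore type}, Ann. Inst. Fourier 70 (2020), 1639--1662.

\bibitem{Laurain} P.~Laurain, \emph{Asymptotic analysis for surfaces with large constant mean curvature and free boundaries}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012); arXiv:2211.11806.

\bibitem{Metsch} J.-H.~Metsch, \emph{On the conditional existence of foliations by CMC and Willmore type half-spheres}, arXiv:2302.01085.

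\bibitem{Montenegro} J.~F.~Montenegro, \emph{Foliation by free boundary constant mean curvature leaves}, arXiv:1904.11867.

\bibitem{Ye} R.~Ye, \emph{Foliation by constant mean curvature spheres}, Pacific J. Math. 147 (1991), 381--396.
\end{thebibliography}
\end{document}
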